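\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\vc}{\mathsf{vc}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\All}{\textup{\textsc{Enum $d$-Cut}}}
\newcommand{\Min}{\textup{\textsc{Enum Min-$d$-Cut}}}
\newcommand{\Max}{\textup{\textsc{Enum Max-$d$-Cut}}}

\title{Enumeration Kernels for Cuts of Bounded Degree,\\ One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-cut of a graph is an edge cut with at most $d$ edges at every vertex.
Komusiewicz and Majumdar [arXiv:2308.01286] gave enumeration kernels of
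polynomial size in the vertex cover number $\vc$ for listing the minimal
$d$-cuts, all $d$-cuts, and the maximal $d$-cuts. We give a short,
self-contained proof of these three theorems. Our kernels delete one vertex at
a time, and a single deletion is undone by inspecting at most $\max\{3,d+1\}$
explicit edge sets. No gadgets are added to the graph. For minimal $d$-cuts and
for all $d$-cuts we recover the bound of $\OO(d\,\vc^2)$ vertices. For maximal
$d$-cuts the bound improves from $\OO(d^3\vc^{d+1})$ to
$\OO(d\,\vc^{\max\{2,d\}})$. The same algorithms give kernels with
$\OO(d\,\nd)$ vertices, where $\nd$ is the neighborhood diversity.
\end{abstract}

\section{Introduction}

Kernelization replaces an instance, in polynomial time, by one whose size
depends only on a parameter. For an enumeration problem, the small instance has
to account for every solution of the large one. Creignou et
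al.~\cite{Creignou} therefore paired the \emph{kernelization algorithm} with a
\emph{solution-lifting algorithm}, which expands each solution of the kernel
into a set of solutions of the input. Golovach et al.~\cite{Golovach} required
the lifting to run in polynomial time or with polynomial delay. This leads to
\emph{fully-polynomial} and \emph{polynomial-delay enumeration kernels},
respectively. Their case study was the enumeration of matching cuts.

Gomes and Sau~\cite{GomesSau} generalized matching cuts as follows. Fix an
integer $d\ge1$. If $(A,B)$ is a partition of the vertices of a graph $G$ into
two nonempty sets, then the set $E(A,B)$ of edges between $A$ and $B$ is an
\emph{edge cut}. It is a \emph{$d$-cut} if it has at most $d$ edges at every
vertex. We regard $d$-cuts as edge sets and compare them by inclusion. In
particular, the empty set is a $d$-cut exactly when $G$ is disconnected. The
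problems \All, \Min, and \Max{} ask for a list of all $d$-cuts, of the minimal
ones, and of the maximal ones.

The main results of Komusiewicz and Majumdar~\cite{KM} are enumeration kernels
for these three problems, parameterized by the vertex cover number $\vc$. Their
algorithms mark some vertices and discard all others at once. They must then
describe all the cuts that one cut of the kernel stands for, and this takes a
separate construction for each problem. For \All{} it involves legal extensions
and a backtracking search. For \Max{} it involves equivalence classes of edge
sets, pendant cliques of different sizes, a notion of suitability that prevents
duplicates, and a second backtracking search.

\subparagraph{Our Contributions.}
We prove the three theorems of~\cite{KM} on $\vc$ without these constructions.
The first two statements below are theirs with explicit constants. The third is
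theirs with a smaller bound.

\begin{theorem}\label{thm:min}
For each $d\ge1$, \Min{} has a fully-polynomial enumeration kernel with at most
$(d+1)\vc^2+3$ vertices.
\end{theorem}

\begin{theorem}\label{thm:all}
For each $d\ge1$, \All{} has a polynomial-delay enumeration kernel with at most
$(d+1)\vc^2+3$ vertices.
\end{theorem}

\begin{theorem}\label{thm:max}
For each $d\ge1$, \Max{} has a polynomial-delay enumeration kernel with at most
$d\,\vc^{d}+(d+1)\vc^2+2$ vertices.
\end{theorem}

The idea is to compare $G$ only with $G-v$, for one vertex $v$ whose
neighborhood cannot be split by a $d$-cut. Every $d$-cut then contains all
edges at $v$ or none of them. To turn a solution of $G$ into a solution of
$G-v$, we either drop these edges or trade them for the edges at another vertex
$w$. This map is easy to invert, and one generic depth-first search chains the
inverses together. The algorithms never compute a vertex cover, so they also
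yield the result of~\cite{KM} on the neighborhood diversity $\nd$.

\begin{theorem}\label{thm:nd}
For each $d\ge1$, the kernels of Theorems~\ref{thm:min}--\ref{thm:max} have at
most $(2d+3)\nd$ vertices.
\end{theorem}

Table~\ref{tab:bounds} compares the bounds. We do not revisit the lower bounds
of~\cite{KM} or their kernel for the clique partition number.

\begin{table}[ht]
\centering
\caption{Number of vertices in the kernels.}\label{tab:bounds}
\smallskip
\begin{tabular}{|l|l|l|l|}
\hline
Parameter $k$ & Problem & Bound in~\cite{KM} & This paper\\
\hline
$\vc$ & \Min, \All & $\OO(dk^2)$ & $\OO(dk^2)$\\
$\vc$ & \Max & $\OO(d^3k^{d+1})$ & $\OO(dk^{\max\{2,d\}})$\\
$\nd$ & all three & $\OO(d^2k)$ & $\OO(dk)$\\
\hline
\end{tabular}
\end{table}

\subparagraph{Further Related Work.}
Several of our ingredients are known. Vertex sets that no $d$-cut can split are
called monochromatic in~\cite{GomesSau}. Three ideas are taken from~\cite{KM},
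which builds on the case $d=1$ in~\cite{Golovach}: keeping $2d+1$ common
neighbors for pairs of vertices, letting one kernel cut represent the cuts
around deleted vertices of small degree, and treating twins as interchangeable.
Bougeret et al.~\cite{BGSS} compose the lifting algorithms of successive
reduction rules in reverse order, and Lemma~\ref{lem:chain} is a form of this
principle. Growing solutions vertex by vertex, with a unique parent for each,
goes back at least to Tsukiyama et al.~\cite{Tsukiyama}; see also reverse
search~\cite{AvisFukuda}. What we add are the single-vertex rules and their
maps, in particular the symmetry argument for maximality in
Lemma~\ref{lem:max}. Bougeret, Gomes, and Sau~\cite{BGS} recently proposed a
more permissive model in which some kernel solutions may be ignored. We work in
the original model of~\cite{Golovach}, as~\cite{KM} does.

\section{Preliminaries}

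\subsection{Graphs and Cuts}

Graphs are finite, simple, and undirected, and $n$ is the number of vertices of
the input graph. We write $N(v)$ for the set of neighbors of a vertex $v$ of
$G$ and $\delta(v)$ for the set of edges of $G$ at $v$. An edge set $F$
\emph{avoids} $v$ if $F\cap\delta(v)=\emptyset$. The number $\vc(G)$ is the
least size of a vertex set meeting all edges. The number $\nd(G)$ is the least
number of classes in a partition of $V(G)$ such that each class is a clique or
an independent set whose members have the same neighbors outside the class.
Neither number increases when a vertex is deleted.

One can test in polynomial time whether an edge set $F$ is a $d$-cut. For
$F=\emptyset$ this is a connectivity test. Otherwise, check the degrees in $F$
and try to $2$-color each component of $G$ so that exactly the edges of $F$
have ends of different colors.

\subsection{A Fundamental Property of $d$-Cuts}

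Call a vertex $v$ of $G$ \emph{passive} if it is not isolated and any two
distinct neighbors of $v$ have at least $2d+1$ common neighbors in $G-v$. For
example, all vertices of degree one are passive.

\begin{lemma}\label{lem:passive}
Let $v$ be a passive vertex of $G$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every $d$-cut of $G$ contains $\delta(v)$ or avoids $v$.
\item If $F\ne\delta(v)$ is a $d$-cut of $G$, then $F\setminus\delta(v)$ is a
  $d$-cut of $G-v$.
\item The $d$-cuts of $G-v$ are exactly the $d$-cuts of $G$ that avoid $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=E(A,B)$ be a $d$-cut of $G$ or of $G-v$. Suppose that $v$ has neighbors
$x\in A$ and $y\in B$. Each common neighbor of $x$ and $y$ in $G-v$ is joined
to $x$ or to $y$ by an edge of $F$. This gives $2d+1$ edges of $F$ at $x$ and
$y$ together, which is too many. So $N(v)$ lies on one side, and (i) follows.

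In (ii), neither side equals $\{v\}$, so both sides stay nonempty when $v$ is
removed. Since $\delta(v)\neq\emptyset$, this also shows that a $d$-cut of $G$
avoiding $v$ is a $d$-cut of $G-v$. Conversely, given a $d$-cut of $G-v$,
adding $v$ to the side that contains $N(v)$ creates no new cut edge. This
proves (iii).
\end{proof}

\subsection{Enumeration Kernelization}

Let $\Pi$ be one of our three problems, and let $\Sol(G)$ be its set of
solutions on $G$.

\begin{definition}[\cite{Golovach}]\label{def:kernel}
A \emph{polynomial-delay enumeration kernel} for $\Pi$ consists of two
algorithms. The first turns $G$, in polynomial time, into a graph $H$ whose
size is bounded by a computable function of the parameter of $G$. The second
receives $G$, $H$, and some $F^*\in\Sol(H)$, and lists a nonempty set
$L(F^*)\subseteq\Sol(G)$ with polynomial delay and without repetition. The sets
$L(F^*)$ for $F^*\in\Sol(H)$ must partition $\Sol(G)$. The kernel is
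\emph{fully-polynomial} if the total running time of the second algorithm is
polynomial.
\end{definition}

Each of our reduction rules deletes one vertex, and an application of a rule
can be found in polynomial time if one exists. We call a rule \emph{safe} for
$\Pi$ if every application, say from $G$ to $G-v$, comes with a surjection
\[
\pi\colon\Sol(G)\to\Sol(G-v)
\]
whose fibers $\pi^{-1}(F')$ can be computed in polynomial time. This
computation is given $G$, the solution $F'$, and the vertices named in the
rule.

\begin{lemma}\label{lem:chain}
Let $H$ be obtained from $G$ by exhaustively applying, in a fixed order, rules
that are safe for $\Pi$. Then there is a solution-lifting algorithm from $H$ to
$G$ with polynomial delay. If each application reduces the number of solutions
by at most one, this algorithm runs in polynomial time.
\end{lemma}

\begin{proof}
By rerunning the kernelization, the lifting algorithm recovers the sequence
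$G=G_0,G_1,\dots,G_t=H$, where $t\le n$, including the original names of the
vertices of $H$. Let $\pi_i\colon\Sol(G_{i-1})\to\Sol(G_i)$ be the surjections.
Define $L(F^*)$ as the fiber of $F^*$ under the surjection
$\pi_t\circ\dots\circ\pi_1$. These sets are nonempty and partition $\Sol(G)$.

Consider the tree with root $F^*$ at level $t$ in which the children of a node
$F$ at level $i\ge1$ are the members of $\pi_i^{-1}(F)$. Level $0$ contains
each member of $L(F^*)$ exactly once, and every node at a higher level has a
child. A depth-first search therefore lists $L(F^*)$ with at most $t$ fiber
computations per delay.

Under the additional hypothesis, $|\Sol(G)|\le|\Sol(H)|+n$. As all the sets
$L(F^*)$ are nonempty, each has at most $n+1$ members, so the total time is
polynomial.
\end{proof}

\section{Parameterization by the Vertex Cover Number}

All three kernels use the following rule.

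\begin{rrule}\label{rule:one}
Delete a vertex $v$ if it is passive and has degree greater than $d$, or if it
is one of at least three isolated vertices.
\end{rrule}

This rule does not change the set of $d$-cuts. In the first case no $d$-cut can
contain $\delta(v)$, and Lemma~\ref{lem:passive}(i) and (iii) apply. In the
second case, two other isolated vertices can always be put on opposite sides,
so $v$ is never needed to keep a side nonempty. Hence the rule is safe for all
three problems, with $\pi$ the identity.

\begin{lemma}\label{lem:size}
Suppose that Rule~\ref{rule:one} does not apply to $H$, and let $S$ be a vertex
cover of $H$ of size $k$. Let $P$ be the set of passive vertices of $H$ that
lie outside $S$ and have degree at most $d$. Then
$|V(H)|\le(d+1)k^2+2+|P|$.
\end{lemma}

\begin{proof}
At most two vertices are isolated. Any other vertex $u\notin S\cup P$ is not
passive, because Rule~\ref{rule:one} does not apply. So $u$ is a common
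neighbor of two vertices of $S$ that have at most $2d+1$ common neighbors,
counting $u$. There are at most $(2d+1)\binom k2$ such vertices $u$, and
$k+(2d+1)\binom k2\le(d+1)k^2$.
\end{proof}

It remains to make $P$ small. One rule does this for the first two problems,
and another for the third.

\subsection{Enumerating Minimal $d$-Cuts}

\begin{rrule}\label{rule:two}
If $v$ and $w$ are distinct nonadjacent passive vertices of degree at most $d$,
then delete $v$.
\end{rrule}

In this situation $\delta(v)$ and $\delta(w)$ are disjoint nonempty $d$-cuts of
$G$. By Lemma~\ref{lem:passive}(iii), $\delta(w)$ is also a $d$-cut of $G-v$.

\begin{lemma}\label{lem:min}
Rule~\ref{rule:two} is safe for \Min, and it reduces the number of minimal
$d$-cuts by at most one.
\end{lemma}

\begin{proof}
If an edge set avoids $v$, then so do its subsets. By
Lemma~\ref{lem:passive}(iii), the minimal $d$-cuts of $G-v$ are therefore
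exactly the minimal $d$-cuts of $G$ that avoid $v$. Any other minimal $d$-cut
of $G$ contains the $d$-cut $\delta(v)$ by Lemma~\ref{lem:passive}(i), and so
equals it.

Again by Lemma~\ref{lem:passive}(i), no nonempty $d$-cut is a proper subset of
$\delta(v)$ or of $\delta(w)$. So both are minimal if $G$ is connected, and
neither is minimal otherwise. Let $\pi$ send $\delta(v)$ to $\delta(w)$ when
they are minimal, and let it fix every other minimal $d$-cut. The fiber of $F'$
is $\{F',\delta(v)\}$ if $F'=\delta(w)$, and $\{F'\}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Apply Rules~\ref{rule:one} and~\ref{rule:two} exhaustively to obtain $H$. Use
Lemma~\ref{lem:size} with a minimum vertex cover of $H$, so that $k\le\vc(G)$.
The set $P$ is independent and Rule~\ref{rule:two} does not apply, hence
$|P|\le1$. This gives the size bound. Lemmas~\ref{lem:min} and~\ref{lem:chain}
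give a polynomial-time lifting algorithm.
\end{proof}

\subsection{Enumerating All $d$-Cuts}

\begin{lemma}\label{lem:all}
Rule~\ref{rule:two} is safe for \All.
\end{lemma}

\begin{proof}
For a $d$-cut $F$ of $G$, put
\[
\pi(F)=\begin{cases}
\delta(w)&\text{if }F=\delta(v),\\
F\setminus\delta(v)&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:passive}(ii), $\pi$ maps into $\Sol(G-v)$. By
Lemma~\ref{lem:passive}(iii), it fixes every member of $\Sol(G-v)$, so it is
surjective. By Lemma~\ref{lem:passive}(i), the fiber of $F'$ is contained in
$\{F',\,F'\cup\delta(v),\,\delta(v)\}$. To compute the fiber, keep those
members of this set that are $d$-cuts of $G$ and are mapped to $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take the same graph $H$ as for Theorem~\ref{thm:min}, and apply
Lemmas~\ref{lem:all} and~\ref{lem:chain}.
\end{proof}

\subsection{Enumerating Maximal $d$-Cuts}

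Dropping $\delta(v)$ from a maximal $d$-cut can destroy maximality. We
therefore move these edges to a twin of $v$.

\begin{rrule}\label{rule:three}
If $v=w_0,w_1,\dots,w_d$ are distinct passive vertices with
$N(w_0)=\dots=N(w_d)$, then delete $v$.
\end{rrule}

\begin{lemma}\label{lem:max}
Rule~\ref{rule:three} is safe for \Max.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the automorphism of $G$ that exchanges $v$ and $w_i$ and
fixes all other vertices; $\sigma_0$ is the identity. Acting on edge sets,
$\sigma_i$ permutes the $d$-cuts of $G$ and preserves inclusion, so it also
permutes the maximal ones.

Every $d$-cut $F$ of $G$ avoids some $w_i$. Otherwise, by
Lemma~\ref{lem:passive}(i), it would have $d+1$ edges at each neighbor of $v$.
Take the least such $i$ and put
\[
\pi(F)=\sigma_i(F).
\]
This $d$-cut avoids $v$, so it is a $d$-cut of $G-v$ by
Lemma~\ref{lem:passive}(iii). If $F$ is maximal in $G$, then $\pi(F)$ is
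maximal in $G$, and hence in $G-v$, whose $d$-cuts are $d$-cuts of $G$. Thus
$\pi$ restricts to a map from $\Sol(G)$ to $\Sol(G-v)$.

Let $F'$ be a maximal $d$-cut of $G-v$. It is a $d$-cut of $G$ with
$\pi(F')=F'$, so for surjectivity it suffices to show that $F'$ is maximal in
$G$. Suppose that $F\supsetneq F'$ is a $d$-cut of $G$, and let $i$ be the
index chosen for $F$. Then $F'$ avoids both $v$ and $w_i$, and so
\[
F'=\sigma_i(F')\subsetneq\sigma_i(F)=\pi(F).
\]
Since $\pi(F)$ is a $d$-cut of $G-v$, this contradicts the maximality of $F'$.

Finally, each $\sigma_i$ is its own inverse, so the fiber of $F'$ is contained
in $\{\sigma_0(F'),\dots,\sigma_d(F')\}$. All members of this set are maximal
$d$-cuts of $G$, because $F'$ is one. To compute the fiber, keep those that are
mapped to $F'$. No maximality test is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Apply Rules~\ref{rule:one} and~\ref{rule:three} exhaustively to obtain $H$, and
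use Lemma~\ref{lem:size} with a minimum vertex cover $S$ of $H$. The
neighborhood of a vertex of $P$ is a nonempty subset of $S$ with at most $d$
elements. There are at most $k^d$ such subsets. Since Rule~\ref{rule:three}
does not apply, each is the neighborhood of at most $d$ vertices of $P$. Hence
$|P|\le dk^d$, which gives the size bound. Lemmas~\ref{lem:max}
and~\ref{lem:chain} give the lifting algorithm.
\end{proof}

\section{Parameterization by the Neighborhood Diversity}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
Let $H$ be one of the kernels above, and partition $V(H)$ into
$\nd(H)\le\nd(G)$ classes as in the definition of $\nd$. Suppose that some
class $X$ has at least $2d+4$ vertices. Its members all have the same degree,
and this degree is positive by Rule~\ref{rule:one}. If $x$ and $y$ are
neighbors of some $v\in X$, then every vertex of $X\setminus\{v,x,y\}$ is
adjacent to both. So all vertices of $X$ are passive, and by
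Rule~\ref{rule:one} they have degree at most $d$. Thus $X$ is not a clique. It
is an independent set of vertices with equal neighborhoods, and both
Rule~\ref{rule:two} and Rule~\ref{rule:three} apply to it. One of these rules
was applied exhaustively, a contradiction.
\end{proof}

\section{Conclusions and Future Research}

Three single-vertex deletion rules suffice for the enumeration kernels
of~\cite{KM} under both $\vc$ and $\nd$. The kernels are induced subgraphs of
the input, and the exponents of the running times and delays do not depend on
$d$. For \Max, the number of vertices is now quadratic in $\vc$ for $d=2$ as
well as for $d=1$. We do not know whether a quadratic bound holds for $d\ge3$.
Our argument needs exact twins, because it transports maximality by an
automorphism, so such a bound would call for a different rule.

\end{document}
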